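# Lebesgue equivalence of curves to $n$-times differentiable and smooth curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duda characterized the real functions that become $n$-times differentiable after a homeomorphic change of variable. We solve this problem for curves in an arbitrary normed space, for every $n\ge2$. We also characterize the curves that admit a $C^n$, $C^\infty$ or $C^{k,\alpha}$ parametrization. In particular we settle the $C^n$ problem for $n\ge 3$, which Duda and Zajíček left open even for plane curves.

## 1. Introduction

Let $X$ be a real normed space and let $f:[a,b]\to X$ be continuous and nonconstant. A *parametrization* of $f$ is a map $f\circ h$, where $h$ is an increasing homeomorphism of a compact interval onto $[a,b]$. For $n\geq 2$ we consider the following classes $\mathcal C$ of maps on compact intervals:

- $D^n$: $n$-times differentiable maps;
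- $PL^n$: $(n-1)$-times differentiable maps whose $(n-1)$-th derivative is pointwise Lipschitz;
- $D^{n,\infty}$: $n$-times differentiable maps with bounded $n$-th derivative;
- $C^n$ and $C^\infty$.

These classes are invariant under affine changes of variable. So $f$ is Lebesgue equivalent to a map of class $\mathcal C$ exactly when it has a parametrization of class $\mathcal C$.

### Previous results

For $X=\mathbb R$, Laczkovich and Preiss [LP] and Lebedev [L] settled the classes $C^n$ and $C^{k,\alpha}$. Duda [D2, Theorem 4.1] characterized the real functions with a $D^n$ parametrization. He also showed that for real functions the $D^n$ and $PL^n$ problems are equivalent, and he controlled the zeros of the derivative.

For curves, the known results stop at order two. Duda [D1] treated $D^2$. Duda and Zajíček treated $C^2$ and $D^{2,\infty}$ in Banach spaces with an equivalent Fréchet smooth norm [DZ1], as well as the classes $C^{1,\alpha}$ [DZ2] and $C^{1,BV}$ [DZ3]. They write in [DZ1]: "We were not able to solve the vector-valued problem of $C^n$ parametrization for $n\geq 3$ (even for $X=\mathbb R^2$)." I know of no later solution.

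### The invariants

Fix a class $\mathcal C$. Call an integer $m\geq1$ *admissible* if $m\le n-1$ in the cases $D^n$ and $PL^n$, and if $m\le n$ in the cases $D^{n,\infty}$ and $C^n$. For $C^\infty$ every $m$ is admissible. Derivatives of admissible order are bounded. We write $|E|$ for Lebesgue measure.

A map of class $\mathcal C$ is rectifiable, so assume that $f$ has finite length $L$. Let $\sigma(t)$ be the length of $f|_{[a,t]}$, and write $f=\gamma\circ\sigma$, where $\gamma:[0,L]\to X$ is parametrized by arc length.

A point $t\in(a,b)$ is *regular* if the restriction of $f$ to some compact interval around $t$ has a parametrization $p$ of class $\mathcal C$ with nowhere vanishing derivative. Such a $p$ is a *chart* at $\sigma(t)$. Let $R$ be the set of regular points, and put
$$G=\sigma(R),\qquad S=[0,L]\setminus G .$$
Then $G$ is open, $\sigma^{-1}(G)=R$, and $\sigma:R\to G$ is a homeomorphism. The *singular set* $S$ is compact and contains $0$ and $L$.

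For $s\in G$ put $\kappa_1(s)=0$. For admissible $m\ge2$ put
$$\kappa_m(s)=\inf_p\ \max_{2\le k\le m}\left(\frac{\|p^{(k)}(u)\|}{\|p'(u)\|^k}\right)^{1/(k-1)} ,$$
where $p$ runs over the charts at $s$ and $u$ is the parameter corresponding to $s$. Define a radius $\rho_m$ on $G$ and a measure $\mu_m$ on $[0,L]$ by
$$\rho_m(s)=\sup\{r>0:\ (s-r,s+r)\subset G\text{ and }\kappa_m\le 1/r\text{ on }(s-r,s+r)\},$$
$$\mu_m(E)=\int_{E\cap G}\rho_m(s)^{\frac1m-1}\,ds .$$
These objects depend on $\mathcal C$ but not on the parametrization of $f$.

In Euclidean or Hilbert space, $\kappa_m$ may be replaced in all the theorems by the explicit quantity $\max_{2\le k\le m}\|\gamma^{(k)}\|^{1/(k-1)}$; see the remark in Section 2.

### Results

A *gap* of a closed set $E\subset[0,L]$ is a component of $(0,L)\setminus E$.

**Theorem 1.** *Let $n\ge2$ and let $\mathcal C$ be $D^n$ or $PL^n$. Then $f$ has a parametrization of class $\mathcal C$ if and only if $f$ is rectifiable, $|S|=0$, and $S$ is a countable union of closed sets $E$, each satisfying*
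$$\sum_{J\text{ gap of }E}\mu_{n-1}(J)^{\frac{n-1}{n}}<\infty. \tag{1}$$

**Theorem 2.** (a) *Let $n\geq2$ and let $\mathcal C$ be $C^n$ or $D^{n,\infty}$. Then $f$ has a parametrization of class $\mathcal C$ if and only if $f$ is rectifiable, $|S|=0$, and*
$$\int_G\rho_n(s)^{\frac1n-1}\,ds<\infty .$$
(b) *Let $\mathcal C=C^\infty$. Then $f$ has a $C^\infty$ parametrization if and only if $f$ is rectifiable, $|S|=0$, and this integral is finite for every $n$.*

**Theorem 3.** *If $f$ has a parametrization in one of these five classes, then it has a parametrization $g$ in the same class with the following properties.*

1. *$g'\ne0$ at every regular point of $g$.*
2. *At every other point, $g^{(k)}$ exists and vanishes for $1\le k\le n$ (for all $k\geq 1$ if $\mathcal C=C^\infty$).*
3. *If $f$ is constant on no interval, then $g'\neq0$ almost everywhere.*

Theorem 4 in Section 6 gives the criterion for $C^{k,\alpha}$.

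For $n\ge3$, for $C^\infty$, and for $C^{k,\alpha}$ with $k\ge2$, these results are new already when $X=\mathbb R^2$. For $n=2$, Theorem 2 removes the hypothesis on the norm made in [DZ1]. Section 7 specializes the criteria to real functions, and shows that they cannot be obtained by applying the scalar theorems to linear projections.

Three ingredients are adapted from earlier work: joining arcs by a flat change of variable [LP], partitions fitted to the curvature [DZ1], and a time variable built from one-sided fractional variations [D1, D2]. The main new step is Lemma 2. Its use of Taylor polynomials to cut a curve into nearly straight arcs is in the spirit of the reparametrization lemmas of Yomdin [Y] and Burguet [B]. Related scalar estimates appear in [GG].

In Sections 2–6, positive constants $c,C$ depend only on the orders of smoothness involved, unless indicated otherwise.

## 2. Charts and graphs

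By the chain rule, each class is preserved by composition with a real function of that class. The inverse of a real function of the class with nonvanishing derivative is again in the class.

On $G$ the curve $\gamma$ is $C^1$, with $\gamma'=p'/\|p'\|$ at corresponding points. A single chart shows that $\kappa_m$ is locally bounded, so $\rho_m>0$ on $G$. Clearly $\kappa_m\le1/\rho_m$.

Put $\rho_m=0$ on $S$. Then $\rho_m$ is $1$-Lipschitz on $[0,L]$: if a radius $r>|s-s'|$ is allowed at $s$, then $r-|s-s'|$ is allowed at $s'$.

**Lemma 1.** *Let $m$ be admissible.*

(a) *Let $s\in G$, and let $\ell\in X^*$ satisfy $\|\ell\|=1$ and $\ell\gamma'(s)\ge\delta>0$. Near $s$, the graph parametrization $\Gamma=\gamma\circ(\ell\gamma)^{-1}$ is a chart. At the point $\ell\gamma(s)$,*
$$\|\Gamma'\|\le1/\delta,\qquad \|\Gamma^{(k)}\|\le C(k,\delta)\,\kappa_m(s)^{k-1}\quad(2\le k\le m).$$

(b) *If $m\ge2$ and $\kappa_m\le K$ on an interval $I\subset G$, then $\gamma'$ is $2K$-Lipschitz on $I$.*

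*Proof.* (a) For any chart $p$ at $s$ we have $\Gamma=p\circ(\ell p)^{-1}$ locally, so $\Gamma$ is a chart. Apply the operator $(\ell p')^{-1}\,d/du$ repeatedly to $p$. By induction, $\Gamma^{(k)}\circ\ell p$ is a linear combination, depending only on $k$, of terms
$$\frac{\ell p^{(i_1)}\cdots\ell p^{(i_r)}}{(\ell p')^{k+r}}\;p^{(i_0)},\qquad i_\nu\geq1,\quad\sum_{\nu=0}^r(i_\nu-1)=k-1. \tag{2}$$
Let $\theta>\kappa_m(s)$. After a linear change of parameter, some chart satisfies $\|p'(u)\|=1$ and $\|p^{(i)}(u)\|\le\theta^{i-1}$ for $2\le i\le m$. Each term (2) then has norm at most $\delta^{-k-r}\theta^{k-1}$ at $u$. Let $\theta\downarrow\kappa_m(s)$.

(b) For nonzero vectors, $\big\|v/\|v\|-w/\|w\|\big\|\le2\|v-w\|/\|v\|$. Hence, for every chart at $s\in I$,
$$\limsup_{s'\to s}\frac{\|\gamma'(s')-\gamma'(s)\|}{|s'-s|}\le\frac{2\|p''(u)\|}{\|p'(u)\|^2}.$$
Taking the infimum over charts bounds the left side by $2K$ at every point of $I$. This implies the Lipschitz bound. ∎

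**Remark.** In an inner product space the norm is smooth away from $0$, so $\gamma$ is itself a chart on $G$. Repeated application of $\|p'\|^{-1}d/du$ expresses $\gamma^{(k)}$ through terms
$$\|p'\|^{-N}\langle p^{(i_1)},p^{(i_2)}\rangle\cdots\langle p^{(i_{2r-1})},p^{(i_{2r})}\rangle\,p^{(i_0)},\qquad \sum_\nu(i_\nu-1)=k-1 .$$
As in (a), we get $\kappa_m\le\max_{2\le k\le m}\|\gamma^{(k)}\|^{1/(k-1)}\le C\kappa_m$. Using the middle quantity therefore changes $\rho_m$ and $\mu_m$ only by bounded factors.

## 3. A decomposition lemma

Write $[\,\cdot\,]_\alpha$ for the $\alpha$-Hölder seminorm.

**Lemma 2.** *Let $k\ge1$ be an integer, $0<\alpha\le1$, $q=k+\alpha$ and $M>0$. Let $g:H\to X$ be $C^k$ on a compact interval $H$, with $[g^{(k)}]_\alpha\le M$. For compact intervals $Q\subset H$ put*
$$V(Q)=\max_Q\|g'\|,\qquad e(Q)=\big(|Q|\,V(Q)\big)^{1/q}.$$
*There is a countable family $\mathcal Q$ of nonoverlapping compact subintervals of $H$, covering almost all of $\{g'\ne0\}$, such that on each $Q\in\mathcal Q$*
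$$\|g'\|\ge cV(Q),\qquad \|g^{(j)}\|\le CV(Q)|Q|^{1-j}\ \ (1\le j\le k),\qquad M\le V(Q)|Q|^{1-q}, \tag{3}$$
*and*
$$\sum_{Q\in\mathcal Q}e(Q)\le C\big(M^{1/q}|H|+e(H)\big). \tag{4}$$

*Proof.* Fix an integer $N$ with $N^\alpha\ge2k^k$ and $N^{1/q}\ge4k$. Put $\eta=(2k^kN^{k-1})^{-1}$, so that $\eta\ge N^{1-q}$. The *children* of an interval are its $N$ equal closed parts. Call $Q$ *fast* if
$$M|Q|^{q-1}\le\tfrac12\eta V(Q).$$

*Step 1: polynomial approximation.* Let $P$ be the Taylor polynomial of $g'$ of order $k-1$ at an endpoint of $Q$. Repeated use of the mean value inequality gives
$$\|g^{(j)}-P^{(j-1)}\|\le M|Q|^{q-j}\quad\text{on }Q\qquad(1\le j\le k).$$
Differentiating the Lagrange interpolation formula with $k$ equally spaced nodes gives $\|P^{(j-1)}\|\le C|Q|^{1-j}\max_Q\|P\|$ on $Q$. So every fast interval satisfies the second and third inequalities of (3).

Let $t_1,\dots,t_k\in Q$ have mutual distances at least $|Q|/(kN)$. Interpolation at these nodes gives
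$$\max_Q\|P\|\le k(kN)^{k-1}\max_i\|P(t_i)\|=\frac1{2\eta}\max_i\|P(t_i)\|.$$
Hence $2\eta V(Q)\le\max_i\|g'(t_i)\|+2M|Q|^{q-1}$. If $Q$ is fast, it follows that
$$\max_i\|g'(t_i)\|\ge\eta V(Q). \tag{5}$$

*Step 2: the children of a fast interval.* Let $Q$ be fast. Each child $Q'$ contains $k$ nodes as above. So $V(Q')\ge\eta V(Q)\ge N^{1-q}V(Q)$, and $Q'$ is fast too.

Call $Q'$ *good* if $\|g'\|\ge\eta V(Q)$ throughout $Q'$, and *bad* otherwise. Good children satisfy (3).

There are at most $2k-2$ bad children. Otherwise, take every second one among $2k-1$ bad children, and choose in each a point where $\|g'\|<\eta V(Q)$. These $k$ points contradict (5).

Since $e(Q')\le N^{-1/q}e(Q)$ for every child, the choice of $N$ gives
$$\sum_{Q'\text{ bad}}e(Q')\le\tfrac12e(Q),\qquad \sum_{Q'\text{ bad}}|Q'|\le\tfrac12|Q|,\qquad\sum_{Q'\text{ good}}e(Q')\le Ne(Q).$$
Keep the good children and repeat the procedure inside each bad child. The kept intervals cover almost all of $Q$ and satisfy (3). The sum of their weights $e$ is at most $Ne(Q)\sum_{i\ge0}2^{-i}=2Ne(Q)$.

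*Step 3: the starting intervals.* If $H$ is fast, Step 2 finishes the proof. Otherwise consider the maximal fast intervals among the descendants of $H$. They do not overlap, and they cover $\{g'\ne0\}$ because $q>1$.

The parent of such an interval $Q$ is not fast. Thus $V(Q)\le2\eta^{-1}M(N|Q|)^{q-1}$, and $e(Q)\le CM^{1/q}|Q|$. Apply Step 2 to each of these intervals and sum. ∎

## 4. Necessity in Theorems 1 and 2

The conditions do not depend on the parametrization, so we may assume that $f$ itself has class $\mathcal C$. Then $\sigma$ is $C^1$ with $\sigma'=\|f'\|$, and $|\sigma(E)|\le\int_E\|f'\|$ for measurable $E$.

Let $Z=\{f'=0\}$. Every point of $(a,b)\setminus Z$ is regular. Hence $S\subset\sigma(Z\cup\{a,b\})$, and $|S|=|\sigma(Z)|=0$.

**Lemma 3.** *Let $m$ be admissible and $M>0$. If $\|f^{(m)}\|\le M$ on a compact interval $H\subset[a,b]$, then*
$$\mu_m(\sigma(H))\le C\Big(M^{1/m}|H|+\big(|H|\max_H\|f'\|\big)^{1/m}\Big).$$

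*Proof.* For $m=1$ this follows from $|\sigma(H)|\le|H|\max_H\|f'\|$. For $m\ge2$, apply Lemma 2 to $f$ with $k=m-1$ and $\alpha=1$. The intervals $\sigma(Q)$, $Q\in\mathcal Q$, cover almost all of $\sigma(H)$.

Fix $Q\in\mathcal Q$. By (3), $f|_Q$ is a chart at each interior point of $\sigma(Q)$, and $\|f^{(j)}\|\le CV(Q)|Q|^{1-j}$ on $Q$ for all $1\le j\le m$. So in the interior of $\sigma(Q)$,
$$\kappa_m\le\frac C{|Q|V(Q)}\le\frac C{|\sigma(Q)|}.$$
It follows that $\rho_m(s)\ge c\operatorname{dist}(s,\partial\sigma(Q))$ there. Integrating,
$$\mu_m(\sigma(Q))\le C|\sigma(Q)|^{1/m}\le Ce(Q).$$
Now sum over $Q$ and use (4). ∎

Taking $H=[a,b]$ proves necessity in both parts of Theorem 2.

For Theorem 1, put $m=n-1$. In both classes $f^{(m)}$ is pointwise Lipschitz, hence continuous and bounded. Let $Z'$ be the set of accumulation points of $Z$.

At $x\in Z'$ we have $f'(x)=\dots=f^{(m)}(x)=0$. Indeed, if $f^{(k)}(x)$ were the first nonzero one, then
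$$f'(t)=\frac{f^{(k)}(x)}{(k-1)!}(t-x)^{k-1}+o(|t-x|^{k-1})$$
would be nonzero for all $t\neq x$ near $x$.

The closed sets
$$Z_j=\{x\in Z':\ \|f^{(m)}(t)\|\le j|t-x|\text{ for all }t\in[a,b]\},\qquad j\geq1,$$
therefore cover $Z'$. Suppose $Z_j\ne\emptyset$, and let $H$ be the closure of a component of $(a,b)\setminus Z_j$. At least one endpoint of $H$ lies in $Z_j$. So $\|f^{(m)}\|\le j|H|$ and $\|f'\|\le j|H|^m$ on $H$. Lemma 3 gives
$$\mu_m(\sigma(H))^{m/n}\le Cj^{1/n}|H|.$$

Put $E_j=S\cap\sigma(Z_j)$. Up to a null set, each gap of $E_j$ is the union of the open intervals $\operatorname{int}\sigma(H)$ that it contains. Since $u\mapsto u^{m/n}$ is subadditive, the sum (1) for $E_j$ is at most $Cj^{1/n}(b-a)$.

The set $S\setminus\bigcup_jE_j$ is countable, because $Z\setminus Z'$ is. Each singleton satisfies (1), since $\mu_m$ is finite by Lemma 3. This proves necessity in Theorem 1.

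## 5. Construction of parametrizations

In this section $f$ is rectifiable and $|S|=0$.

### 5.1. Cells

A *partition* of $G$ is a family of nonoverlapping compact intervals, called *cells*, which has union $G$ and is locally finite in $G$.

**Lemma 4.** *For each admissible $m$ there is a partition $\mathcal W_m$ with the following properties. Each cell $I$ satisfies $|I|^{1/m}\le10\mu_m(I)$, and $\gamma|_I$ has a parametrization $p_I:[0,1]\to X$ of class $\mathcal C$ with nowhere vanishing derivative and*
$$\|p_I^{(k)}\|\le C_k|I|\qquad(1\le k\le m). \tag{6}$$
*Here $C_k$ depends only on $k$. For $m\ge2$, $\mathcal W_m$ refines $\mathcal W_2$.*

*Proof.* Take the maximal closed dyadic subintervals $I$ of $[0,L]$ with $4|I|\le\min_I\rho_m$. Their union is $G$. The interval $[0,L]$ is not among them, so each has a parent that violates this condition. Since $\rho_m$ is $1$-Lipschitz,
$$4|I|\le\rho_m\le10|I|\quad\text{on }I.$$
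This gives local finiteness and $|I|^{1/m}\le10\mu_m(I)$. The refinement statement follows from $\rho_m\le\rho_2$.

If $m\ge2$, then $\kappa_m\le1/(4|I|)$ on $I$. By Lemma 1(b), $\gamma'$ oscillates by at most $1/2$ on $I$. If $m=1$, we obtain the same oscillation bound by cutting each cell into finitely many pieces. This is harmless because $\mu_1(I)=|I|$.

Choose a norm-one functional $\ell$ with $\ell\gamma'=1$ at one point of $I$. Then $\ell\gamma'\ge1/2$ on $I$. Let $p_I$ be the graph parametrization composed with the increasing affine map of $[0,1]$ onto $\ell\gamma(I)$. Since $|\ell\gamma(I)|\le|I|$, Lemma 1(a) gives (6). ∎

### 5.2. Assembling the cells

Fix an increasing $C^\infty$ homeomorphism $\psi$ of $[0,1]$ with $\psi'>0$ on $(0,1)$ and with all derivatives zero at $0$ and $1$.

Suppose we are given a partition, maps $p_I$ as above, and *times* $\tau_I>0$ with $\sum_I\tau_I<\infty$. Let $\chi_I:I\to[0,1]$ be the increasing homeomorphism with $\gamma=p_I\circ\psi\circ\chi_I$ on $I$. Extend it by $0$ to the left of $I$ and by $1$ to the right. Let $U$ be the open set on which $f$ is locally constant, and put
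$$\omega(t)=|U\cap[a,t]|+\sum_I\tau_I\,\chi_I(\sigma(t)).$$

The function $\omega$ is continuous. It is also strictly increasing. Indeed, let $t<t'$. If $\sigma(t)=\sigma(t')$, then $(t,t')\subset U$. Otherwise $(\sigma(t),\sigma(t'))$ meets the interior of a cell, because $|S|=0$.

Thus $g=f\circ\omega^{-1}$ is a parametrization of $f$. Let $\Omega=\omega(R)$ be its set of regular points, and let $F=[0,\omega(b)]\setminus\Omega$. The intervals $I^*=\omega(\sigma^{-1}(I))$ have length $\tau_I$ and partition $\Omega$. In particular,
$$|F|=|U|. \tag{7}$$

On $I^*$ we have $g(t)=p_I\big(\psi((t-\min I^*)/\tau_I)\big)$. This piece has class $\mathcal C$, and its one-sided derivatives of all orders required by the class vanish at both ends. So $g$ is locally of class $\mathcal C$ on $\Omega$.

Each term of the chain rule for $(p_I\circ\psi)^{(k)}$ contains a factor $\psi^{(j)}$ with $j\ge1$, and $|\psi^{(j)}(v)|\le C_j\min(v,1-v)$. Hence, whenever (6) holds up to order $k$,
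$$\|g^{(k)}(t)\|\le C_k\,|I|\,\tau_I^{-k-1}\operatorname{dist}(t,\partial I^*)\qquad(t\in I^*). \tag{8}$$
Note that $\operatorname{dist}(t,\partial I^*)\le|t-x|$ for $t\in I^*$ and $x\in F$.

Limits indexed by cells are taken outside finite sets of cells. If $t\in\Omega$ tends to $x\in F$, then $t$ eventually leaves any finite union of intervals $I^*$.

**Lemma 5.** *Let $r\geq1$. Let $g$ be any parametrization of $f$ that is $C^1$ and $(r-1)$-times differentiable on its set $\Omega$ of regular points, and let $F$ be the complement of $\Omega$. Suppose that for each $x\in F$, as $t\to x$ within $\Omega$,*
$$g'(t)\to0\qquad\text{and}\qquad g^{(k)}(t)=o(|t-x|)\quad(1\le k<r). \tag{9}$$
*Then $g',\dots,g^{(r)}$ exist and vanish at every point of $F$.*

*Proof.* Since $|S|=0$, the length of $g$ on any interval $H$ equals $\int_{H\cap\Omega}\|g'\|$. Hence $\|g(t)-g(x)\|=o(|t-x|)$ for $x\in F$, and $g'=0$ on $F$. Suppose that $k<r$ and $g^{(k)}=0$ on $F$. Then (9) gives $g^{(k)}(t)=o(|t-x|)$ without restriction on $t$. So $g^{(k+1)}(x)=0$. ∎

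We will also use an elementary fact: for any summable family $a_I>0$ there are numbers $b_I\ge1$ with $b_I\to\infty$ and $\sum b_Ia_I<\infty$.

### 5.3. Sufficiency in Theorem 2

(a) Use $\mathcal W_n$. By Lemma 4, $\sum|I|^{1/n}<\infty$. Choose summable times $\tau_I=b_I|I|^{1/n}$ with $b_I\to\infty$. Then $|I|\tau_I^{-j}\to0$ for all $j\le n$.

By (8), condition (9) holds with $r=n$, and $\|g^{(n)}\|\le Cb_I^{-n}$ on $I^*$. By Lemma 5, $g^{(n)}$ exists everywhere and vanishes on $F$. It is bounded, and it is continuous at each point of $F$. Thus $g$ has class $\mathcal C$.

(b) Enumerate $\mathcal W_2$ as $J_1,J_2,\dots$. For each $n$ the sum $\sum_{I\in\mathcal W_n}|I|^{1/n}$ is finite. So there are integers $1=N_2<N_3<\cdots$ such that
$$\sum_{i\ge N_n}\ \sum_{I\in\mathcal W_n,\ I\subset J_i}|I|^{1/n}\le2^{-n}\qquad(n\ge3).$$
For $N_n\le i<N_{n+1}$, replace $J_i$ by the finitely many cells of $\mathcal W_n$ that it contains. For these cells put $n(I)=n$ and $\tau_I=|I|^{1/n}$.

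This gives a partition with summable times and $n(I)\to\infty$. Estimate (6) holds on $I$ up to order $n(I)$. For fixed $k$, all but finitely many cells satisfy $n(I)\ge k+2$ and $\tau_I\le1$. For those cells, $|I|\tau_I^{-k-1}\le\tau_I\to0$. By (8) and Lemma 5, $g$ has derivatives of all orders everywhere. ∎

### 5.4. Sufficiency in Theorem 1

Put $m=n-1$, use $\mathcal W_m$, and write $w_I=|I|^{1/m}$. Let $S=\bigcup_jE_j$, where each $E_j$ is closed and satisfies (1).

Fix $j$. For a gap $J$ of $E_j$ put
$$W(J)=\sum_{I\subset J}w_I\le10\mu_m(J).$$
Every cell $I$ lies in one gap $J$. Let $W_j^-(I)$ be the sum of $w_{I'}$ over $I$ and the cells of $J$ to its left. Define $W_j^+(I)$ in the same way using the cells to its right. Put
$$a_{j,I}=w_I\left(W_j^-(I)^{-1/n}+W_j^+(I)^{-1/n}\right).$$
For either sign, the intervals $(W_j^\pm(I)-w_I,\,W_j^\pm(I)]$ with $I\subset J$ are disjoint subintervals of $(0,W(J)]$. Therefore
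$$\sum_{I\subset J}a_{j,I}\le2\int_0^{W(J)}u^{-1/n}\,du=\frac{2n}m\,W(J)^{m/n}.$$
By (1), $\sum_Ia_{j,I}<\infty$. Choose first $\varepsilon_j>0$, and then $b_I\ge1$ with $b_I\to\infty$, so that the times
$$\tau_I=b_I\sum_j\varepsilon_ja_{j,I}$$
are summable. Construct $g$ as in 5.2.

Fix $x\in F$ and choose $j$ with $\sigma(\omega^{-1}(x))\in E_j$. For each cell put $d_I=\max_{t\in I^*}|t-x|$.

Suppose that $I^*$ lies to the right of $x$, and let $J$ be the gap of $E_j$ containing $I$. All cells of $J$ up to and including $I$ are traversed between the times $x$ and $\max I^*$. Summing over these cells $I'$ gives
$$d_I\ge\sum_{I'}\tau_{I'}\ge\varepsilon_j\sum_{I'}w_{I'}W_j^-(I')^{-1/n}\ge\varepsilon_jW_j^-(I)^{m/n}.$$
Also $\tau_I\ge b_I\varepsilon_jw_IW_j^-(I)^{-1/n}$. Together these give
$$\tau_I^m\,d_I\ge b_I^m\varepsilon_j^n|I|. \tag{10}$$
For cells to the left of $x$, the same argument with $W_j^+$ gives (10).

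For $t\in I^*$ we have $\operatorname{dist}(t,\partial I^*)/\tau_I\le|t-x|/d_I$. To see this, let $d=\operatorname{dist}(x,I^*)$ and $u=|t-x|-d$. Then $\operatorname{dist}(t,\partial I^*)\le u\le\tau_I$, and $u/\tau_I\le(d+u)/(d+\tau_I)$.

Hence (8) and (10) give, for $1\le k\le m$ and $t\in I^*$,
$$\|g^{(k)}(t)\|\le C\,\frac{|I|}{\tau_I^kd_I}\,|t-x|\le C\,\varepsilon_j^{-n}\,b_I^{-m}\,\tau_I^{m-k}\,|t-x| .$$
The times are bounded and $b_I\to\infty$, so (9) holds with $r=n$. By Lemma 5, $g',\dots,g^{(n)}$ exist and vanish on $F$. Since $g$ is locally of class $\mathcal C$ on $\Omega$, it has class $\mathcal C$. ∎

### 5.5. Proof of Theorem 3

By the necessity parts, the constructions above apply. The resulting map $g$ has property 2. In $\Omega$, its derivative vanishes only at the endpoints $t_1,t_2,\dots$ of the intervals $I^*$. These points do not accumulate in $\Omega$. We remove these zeros.

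Near $t_i$ write $g=\Gamma\circ h$, where $\Gamma$ is a graph parametrization from Lemma 1 and $h=\ell g$. The function $h$ has class $\mathcal C$, and $h'>0$ near $t_i$ except at $t_i$. By (8), $h^{(k)}(t)\to0$ as $t\to t_i$ for every admissible $k$. (For $C^\infty$ this follows from smoothness and flatness at $t_i$.)

Choose pairwise disjoint small compact intervals $K_i\subset\Omega$ centred at $t_i$. Choose smooth functions $\zeta_i$ supported in $\operatorname{int}K_i$, with $\zeta_i'(t_i)>0$. For small $\delta_i>0$, the function $h+\delta_i\zeta_i$ has positive derivative on $K_i$ and agrees with $h$ near the ends of $K_i$.

Replace $g$ on each $K_i$ by $\Gamma\circ(h+\delta_i\zeta_i)$. This gives a parametrization $\tilde g$ of $f$ with the same sets $\Omega$ and $F$. On $\Omega$ it is locally of class $\mathcal C$ and has nonvanishing derivative.

By taking first $K_i$ and then $\delta_i$ small, we can make any finite number of derivatives of $h+\delta_i\zeta_i$ of admissible order as small as we wish on $K_i$. By the chain rule we can therefore ensure that
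$$\|\tilde g^{(k)}(t)\|\le\operatorname{dist}(t,F)^2\qquad(t\in K_i)$$
for all admissible $k$, or for $1\le k\le i$ when $\mathcal C=C^\infty$.

Thus $\tilde g$ still satisfies (9). In the cases $C^n$ and $D^{n,\infty}$, its $n$-th derivative is still bounded and tends to $0$ at points of $F$. By Lemma 5, $\tilde g$ has class $\mathcal C$ and properties 1 and 2. Property 3 follows from (7). ∎

## 6. Hölder classes

Let $k\ge1$, $0<\alpha\le1$ and $q=k+\alpha$. Define $G$ and $S$ using charts of class $C^{k,\alpha}$.

For $s\in G$, let $\rho(s)$ be the supremum of the numbers $r>0$ with the following two properties:

- the interval $I=[s-r,s+r]$ lies in $G$;
- there is a norm-one functional $\ell$ with $\ell\gamma'\ge1/2$ on $I$, such that the graph parametrization $\Gamma$ of $\gamma|_I$ satisfies
$$\|\Gamma^{(j)}\|\le r^{1-j}\quad(2\le j\le k),\qquad[\Gamma^{(k)}]_\alpha\le r^{1-q}.$$

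Put $\rho=0$ on $S$. As before, $\rho$ is $1$-Lipschitz and is positive on $G$.

**Theorem 4.** *The curve $f$ has a $C^{k,\alpha}$ parametrization if and only if it is rectifiable, $|S|=0$, and $\int_G\rho^{1/q-1}\,ds<\infty$.*

*Proof.* Suppose that $f\in C^{k,\alpha}$. As in Section 4, $|S|=0$. Apply Lemma 2 to $f$ on $[a,b]$. For $Q\in\mathcal Q$ put
$$\Lambda=|Q|V(Q),\qquad p(v)=\Lambda^{-1}f(\min Q+|Q|v)\quad(0\le v\le1).$$
By (3), $\|p'\|\ge c$, $\|p^{(j)}\|\le C$ for $1\le j\le k$, and $[p^{(k)}]_\alpha\le1$. In particular $[p'/\|p'\|]_\alpha\le C$. So on every subinterval of length at most a small constant, some norm-one $\ell$ satisfies $\ell p'\ge\|p'\|/2$.

On such a subinterval, the terms (2) of orders up to $k$ have supremum norm and $\alpha$-Hölder seminorm at most $C$. Also $(\ell p)^{-1}$ is $C$-Lipschitz. After undoing the scaling, the corresponding graph parametrization of $\gamma$ satisfies
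$$\|\Gamma^{(j)}\|\le C\Lambda^{1-j}\quad(1\le j\le k),\qquad[\Gamma^{(k)}]_\alpha\le C\Lambda^{1-q}.$$
This applies to every subinterval of $\sigma(Q)$ of length at most $c\Lambda$. Since $|\sigma(Q)|\le\Lambda$, we get $\rho(s)\ge c\operatorname{dist}(s,\partial\sigma(Q))$ on $\sigma(Q)$. Hence $\int_{\sigma(Q)}\rho^{1/q-1}\le Ce(Q)$. These intervals cover almost all of $[0,L]$, so (4) proves necessity.

Conversely, take the maximal dyadic intervals with $4|I|\le\min_I\rho$. As in Lemma 4, they form a partition with $\sum|I|^{1/q}<\infty$. The definition of $\rho$ provides rescaled graph parametrizations $p_I$ that satisfy (6) up to order $k$, together with $[p_I^{(k)}]_\alpha\le|I|$.

Construct $g$ as in 5.2 with $\tau_I=|I|^{1/q}$. By (8), condition (9) holds with $r=k$. So $g^{(k)}$ exists everywhere and vanishes on $F$. On each $I^*$, it vanishes at the endpoints and has Hölder seminorm at most $C|I|\tau_I^{-q}=C$.

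Now let $t<t'$ lie in no common $I^*$. Each of the two points either lies in $F$, or lies in some $I^*$ with an endpoint in $[t,t']$. So $\|g^{(k)}(t)\|$ and $\|g^{(k)}(t')\|$ are both at most $C|t-t'|^\alpha$. Hence $g\in C^{k,\alpha}$. ∎

## 7. Real functions and plane curves

### Real functions

Let $X=\mathbb R$. For every class, the regular points are the interior points near which $f$ is strictly monotone. There are affine charts, so $\kappa_m=0$ and $\rho_m=\operatorname{dist}(\cdot,S)$. Each component $I$ of $G$ has $\mu_m(I)=2m(|I|/2)^{1/m}$. Condition (1) becomes
$$\sum_{J\text{ gap of }E}\Big(\sum_{I\subset J}|I|^{\frac1{n-1}}\Big)^{\frac{n-1}n}<\infty ,$$
where the numbers $|I|$ are the oscillations of $f$ on its maximal intervals of strict monotonicity.

Since $S$ does not depend on the class, Theorem 1 recovers Duda's equivalence of the $D^n$ and $PL^n$ problems. Combined with [D2, Theorem 4.1], it also describes his classes $CBVG_{1/n}=SBVG_{1/n}$. Theorem 2(a) gives Lebedev's summability condition $\sum|I|^{1/n}<\infty$.

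### Projections do not determine the answer

Let $B>0$ and $A>2B+2$. In the Euclidean plane consider
$$f(x)=(x,y(x)),\qquad y(x)=x^2+x^A\sin(x^{-B}),\quad y(0)=0,\qquad 0\le x\le1 .$$
The function $y$ is $C^2$, strictly convex near $0$, and analytic for $x>0$. So every linear projection of $f$ is piecewise monotone and has a $C^\infty$ parametrization. Nevertheless:

*The curve $f$ has a $C^n$ parametrization if and only if $A>nB$. It has an $n$-times differentiable parametrization if and only if $A>(n-1)B$.*

Here $S=\{0,L\}$ for every class. By Theorems 1 and 2, it suffices to show that $\mu_m$ is finite exactly when $A>mB$. For $m=1$ both statements hold, so let $m\ge2$. In what follows, constants may depend on $A$ and $B$.

Arc length is bi-Lipschitz equivalent to $x$. By the definition of $\kappa_m$ and Lemma 1(a), $\kappa_m$ is comparable to $\max_{2\le k\le m}|y^{(k)}|^{1/(k-1)}$. Since $|y^{(k)}|\le C(1+x^{A-k(B+1)})$, we get
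$$\kappa_m\le Cx^{-\beta},\qquad\beta=\max\Big(1,\frac{m(B+1)-A}{m-1}\Big).$$
Hence $\rho_m\ge c\min(x^\beta,1-x)$. If $A>mB$, then $\beta(m-1)/m<1$, so $\mu_m$ is finite.

If $A\le mB$, then $m\ge3$, and as $x\to0$,
$$y^{(m)}(x)=(-B)^mx^{A-m(B+1)}\big(\sin(x^{-B}+m\pi/2)+O(x^B)\big).$$
The substitution $\theta=x^{-B}$ shows that $\int_0^1|y^{(m)}|^{1/m}dx=\infty$. Since $\rho_m^{1/m-1}\ge\kappa_m^{(m-1)/m}\ge c|y^{(m)}|^{1/m}$, the measure $\mu_m$ is infinite.

For example, $A=9$ and $B=3$ give a regular $C^2$ arc that has a three-times differentiable parametrization but no $C^3$ parametrization.

### Two scalar equivalences fail in the plane

Let $(x_j)$ be a dense sequence of distinct points in $(0,1)$. By Lemma 1(a), the graph of a $C^1$ function $y$ is regular at $x\in(0,1)$ exactly when $y$ has class $\mathcal C$ near $x$.

First let $y^{(n-1)}(x)=\sum_j2^{-j}|x-x_j|$. The graph has class $PL^n$. It has no regular point for $D^n$, and hence no $D^n$ parametrization. So the singular set in Theorem 1 must be taken relative to the class. For $n=2$, this shows that implication (ii)⇒(i) of Theorem 1 in the July 2006 arXiv version of [D1] fails for plane curves. The characterization of $D^2$ given there is not affected.

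Next let $y(x)=\sum_j2^{-j}|x-x_j|^{2j+1}$. For every $n$, the interval $[0,1]$ splits into finitely many closed intervals on which $y$ is $C^n$. Composing with a rescaled $\psi$ on each of them gives a $C^n$ parametrization of the graph. But $y$ is $C^\infty$ on no interval, so the graph has no $C^\infty$ parametrization. By Theorem 2, this cannot happen for real functions.
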